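\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rm}{\R^m}
\newcommand{\Rmn}{\R^{m\times n}}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\Ms}{\mathbf{M}}
\newcommand{\weakc}{\rightharpoonup}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\loc}{loc}

\title{Piola identities and optimal coercivity\\ for polyconvex energies in fractional spaces}
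\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which coercivity conditions force polyconvex energies of the Riesz fractional gradient to have minimizers. Let $G$ be a finite, isotropic, polyconvex function on $n\times n$ matrices that controls $|F|^p$, with $p>1$, and the minors of order less than $n$. Every polyconvex density above $G$ gives a solvable complement value problem if and only if $n-1$ explicit integrals diverge. They express that cavities of each codimension have infinite energy. The criterion does not depend on the order $s\in(0,1]$ of the gradient, so it covers the classical case too. It requires neither a bound nor a sign for the determinant, and no convexity outside the domain, which may be any bounded open set. As a consequence, we find the exact range of exponents in the existence theorem of Bellido, Cueto and Mora-Corral, enlarging it in one direction and correcting it in another. The main ingredient is a truncation of pull-backs of differential forms that is controlled by the minors of a single, arbitrary order.
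\end{abstract}

\section{Introduction}

For $0<s<1$, the Riesz $s$-fractional gradient of $u\in C_c^\infty(\Rn,\Rm)$ is
\begin{equation}\label{eq:Ds}
 D^su(x)=c_{n,s}\int_{\Rn}\frac{u(x)-u(y)}{|x-y|^{n+s}}\otimes\frac{x-y}{|x-y|}\,dy ,
\end{equation}
with $c_{n,s}$ a normalizing constant; we let $D^1$ be the usual gradient. Shieh and Spector \cite{SS1,SS2} identified the associated space $H^{s,p}$ with the Bessel potential space. They also began the study of the minimization of
\begin{equation}\label{eq:I}
 I(u)=\int_{\Rn}W(x,u(x),D^su(x))\,dx
\end{equation}
among the functions that are prescribed outside a bounded open set $\O$, for convex $W$.

Bellido, Cueto and Mora-Corral \cite{BCM} brought Ball's polyconvexity \cite{Ball} into this setting through a fractional Piola identity. Their main result \cite[Th.\ 6.1]{BCM} asserts, for $m=n$ and $sp<n$, that a polyconvex $W$ gives rise to minimizers if
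\begin{equation}\label{eq:BCM}
 W(x,y,F)\ge a(x)+c|F|^p+c|\cof F|^q+h(|\det F|),\qquad p\ge n-1,\quad q>\frac{p^*}{p^*-1},
\end{equation}
where $p^*=\frac{np}{n-sp}$, $a$ is integrable and $h$ is superlinear. For $sp\ge n$ the last two terms are omitted. Later, Kreisbeck and Sch\"onberger \cite{KS} used that $D^su$ is a classical gradient to treat quasiconvex densities bounded above by $|F|^p$. They also discovered that fractional gradients converge strongly away from $\bar\O$. By the same translation, the classical results of M\"uller, Qi and Yan \cite{MQY}, with exponents $p\ge n-1$ and $q\ge\frac n{n-1}$, were transferred in \cite{BCM2} to a nonlocal gradient with finite horizon.

More is known about classical gradients. Ball and Murat \cite{BM} showed that cavitation can destroy existence for $p<n$. Biting convergence allows one to work without equiintegrability of the Jacobians \cite{Zhang}, and the theory of Cartesian currents \cite{GMS} deals with all minors at once. Slightly below the critical exponents, nonnegative Jacobians can still be integrated by parts under divergence conditions of Orlicz type, imposed on the gradient (see \cite{KKMOZ} and its references) or, for $W^{1,n-1}$ maps, on the cofactor matrix \cite{GIOV}.

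In this paper we replace these sufficient conditions by a characterization. Let $N=\min\{m,n\}$, and let $J_k\in\Rmn$ have its first $k$ diagonal entries equal to one and all other entries zero. We consider lower bounds $G$ that are finite, polyconvex, invariant under signed permutations of rows and of columns, and grow at least like $|F|^p$. The criterion is
\begin{equation}\label{eq:D}\tag{D}
 \int_1^\infty\frac{G(tJ_k)}{t^{k+2}}\,dt=\infty\qquad\text{for }k=1,\dots,N-1 .
\end{equation}
It says that none of the model cavities $x\mapsto(x'/|x'|,0)$, with $x'=(x_1,\dots,x_{k+1})$, has locally finite $G$-energy. Suppose that
\begin{equation}\label{eq:L}\tag{L}
 |\mu(F)|\le C\,(1+G(F))\qquad\text{for all $F$ and every minor $\mu$ of order at most }N-1 .
\end{equation}
If \eqref{eq:D} holds, every polyconvex density above $G$ has minimizers (Theorem \ref{th:existence}). If \eqref{eq:D} fails, some finite polyconvex density above $G$ has none (Theorem \ref{th:nonexistence}). Assumption \eqref{eq:L} is used only for existence. It follows from \eqref{eq:D} unless the growth of $G$ oscillates, and we do not know whether it can always be removed.

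For the lower bound in \eqref{eq:BCM}, the exact range turns out to be
\begin{equation}\label{eq:range}
 p\ge n,\qquad\text{or}\qquad p\ge n-1\ \text{ and }\ q\ge\frac n{n-1},
\end{equation}
for every $s$, and the term $h$ is superfluous. When $\frac n{1+s}<p<n$, condition \eqref{eq:BCM} admits exponents outside \eqref{eq:range}, and for them the statement of \cite[Th.\ 6.1]{BCM} is false; see Remark \ref{re:BCM}. The criterion reaches well beyond \eqref{eq:range}. In dimension three it accepts a $G$ that grows like
\[
 \frac{|F|^2}{\log(e+|F|)}+\frac{|\cof F|^{3/2}}{\log(e+|\cof F|)} ,
\]
which lies below both exponents of \cite{MQY} and does not dominate $|\det F|$. To our knowledge the characterization is new also for $s=1$.

The key step is Theorem \ref{th:trunc}. The Lipschitz truncation \cite{AF} modifies a map where the maximal function of its gradient is large. We modify its pull-backs of every degree $k\ge j$, but only where the maximal function of its minors of order $j$ is large. The construction combines two earlier ideas: Whitney forms \cite{Whitney}, which Schiffer \cite{Schiffer} used to truncate a closed form in terms of its own size, and the use of the isoperimetric inequality to estimate Jacobians by cofactors \cite{MQY,GIOV,IO}. What we add is an iterated filling by integral currents, which climbs from degree $j$ to any higher degree.

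The paper is organized as follows. Section \ref{se:frame} presents the spaces and the admissible lower bounds. Section \ref{se:calculus} proves two facts on the complement value condition. Section \ref{se:Piola} contains the truncation and the Piola identities, and Section \ref{se:weak} the weak continuity of minors. Existence and nonexistence are established in Section \ref{se:existence}.

\section{Functional framework}\label{se:frame}

Throughout, $m,n\ge2$, $0<s\le1$, $1<p<\infty$, and $\O\subset\Rn$ is open and bounded. We write $2B$ for the ball concentric with $B$ of twice its radius, $\chi_A$ for the characteristic function of $A$, and $\mc M$ for the centered Hardy--Littlewood maximal operator.

The space $H^{s,p}(\Rn)$ consists of the $u\in L^p(\Rn)$ for which there is $D^su\in L^p(\Rn,\Rn)$ with $\int\f\,D^su=-\int u\,D^s\f$ for all $\f\in C_c^\infty(\Rn)$. Vector functions are treated componentwise, and $H^{s,p}_g(\O,\Rm)$ is the set of $u\in H^{s,p}(\Rn,\Rm)$ with $u=g$ a.e.\ in $\O^c$. For $s<1$ we denote by
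\[
 \mc I\f(x)=c\int\frac{\f(y)}{|x-y|^{n-1+s}}\,dy,\qquad \mc L\f(x)=c'\int\frac{\f(x)-\f(y)}{|x-y|^{n+1-s}}\,dy
\]
the Riesz potential and the fractional Laplacian of order $1-s$, so that $\mc I\mc L\f=\f$ for $\f\in C_c^\infty(\Rn)$. For $s=1$, $\mc I$ is the identity. The following facts can be found in \cite{SS1,SS2} and \cite[Sect.\ 2]{KS}.

\begin{prop}\label{pr:basic}
\begin{enumerate}[a)]
\item $H^{s,p}(\Rn)$ is reflexive, and $C_c^\infty(\Rn)$ is dense in it.
\item $\|u\|_{L^p(\O)}\le C\|D^su\|_{L^p(\Rn)}$ for all $u\in H^{s,p}(\Rn)$.
\item If $u_i\in H^{s,p}_g(\O)$ and $u_i\weakc u$ in $H^{s,p}(\Rn)$, then $u_i\to u$ in $L^p(\Rn)$.
\item If $s<1$ and $\f\in C_c^\infty(\Rn)$, then $D^s\f=D\mc I\f=\mc ID\f$ and $\f(x)=\int\kappa(x-y)\cdot D^s\f(y)\,dy$, where $\kappa(z)$ is a constant multiple of $z/|z|^{n+1-s}$.
\end{enumerate}
\end{prop}

By a) and d), $D^su$ is curl-free, so on each ball it is the gradient of a $W^{1,p}$ function. By d) and Fubini's theorem, a $u\in L^p(\Rn)$ vanishing in $\O^c$ belongs to $H^{s,p}$ if and only if $D\mc Iu\in L^p$, and then $D^su=D\mc Iu$. In this case $\mc Iu$ is smooth outside $\bar\O$, and
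\begin{equation}\label{eq:decay}
 |x|^{-1}|\mc Iu(x)|+|D\mc Iu(x)|\le C\|u\|_{L^p}|x|^{-n-s}\qquad\text{for $|x|$ large, depending only on $\O$.}
\end{equation}

Let $\vec\mu(F)\in\R^\tau$ list the minors of orders $1,\dots,N$ of $F\in\Rmn$. A function on $\Rmn$ is \emph{polyconvex} if it equals $P\circ\vec\mu$ for some convex $P:\R^\tau\to\R\cup\{\infty\}$. If the function is finite, $P$ can be taken finite \cite[Ch.\ 5]{Dac}. We denote by $[F]_j$ the product of the $j$ largest singular values of $F$, with $[F]_0=1$. It is the operator norm of the matrix of minors of order $j$, and
\begin{equation}\label{eq:sing}
 [F]_i\le[F]_j^{i/j},\qquad 1\le j\le i\le N .
\end{equation}

\begin{defi}
A \emph{gauge} is a polyconvex $G:\Rmn\to[0,\infty)$ with $G(0)=0$ and $|F|^p\le C(1+G(F))$ that is invariant under permutations and sign changes of the rows, and of the columns.
\end{defi}

The invariance holds, in particular, if $G$ depends only on the singular values. Our first lemma separates the contributions of the different orders.

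\begin{lem}\label{le:Phi}
For every gauge $G$ there are convex nondecreasing $\Phi_j:[0,\infty)\to[0,\infty)$ with $\Phi_j(0)=0$ such that
\[
 \max_{1\le j\le N}\Phi_j([F]_j)\le G(F)\le\sum_{j=1}^N\Phi_j(\tau^2[F]_j),\qquad F\in\Rmn .
\]
\end{lem}
\begin{proof}
Write $G=P\circ\vec\mu$ with $P$ finite and convex; passing to its positive part, $P\ge0$. Index the canonical basis $e_{\alpha\beta}$ of $\R^\tau$ by the sets $\alpha$ of rows and $\beta$ of columns of each minor. Signed permutations of rows and columns act linearly on $\R^\tau$, and by averaging we may assume that $P$ is invariant. Then, for $t\ge0$, $\Psi_j(t):=P(\pm te_{\alpha\beta})$ depends only on $t$ and $j=|\alpha|$.

A change of signs $(\epsilon,\delta)\in\{\pm1\}^m\times\{\pm1\}^n$ multiplies the coordinate $X_{\alpha\beta}$ of $X\in\R^\tau$ by $\epsilon_\alpha\delta_\beta:=\prod_{i\in\alpha}\epsilon_i\prod_{l\in\beta}\delta_l$. These functions of $(\epsilon,\delta)$ are orthonormal and have mean zero. Hence the average of the images of $X$ with the nonnegative weight $1+\epsilon_\alpha\delta_\beta$ is $X_{\alpha\beta}e_{\alpha\beta}$. By convexity,
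\[
 \max_{\alpha,\beta}\Psi_{|\alpha|}(|X_{\alpha\beta}|)\le P(X)\le\frac1\tau\sum_{\alpha,\beta}\Psi_{|\alpha|}(\tau|X_{\alpha\beta}|).
\]
The largest modulus of a minor of order $j$ of $F$ lies between $[F]_j/\tau$ and $[F]_j$, so we can take $\Phi_j(t)=\Psi_j(t/\tau)$.
\end{proof}

Condition \eqref{eq:D} will be used in the following form.

\begin{lem}\label{le:tail}
Let $G$ be a gauge satisfying \eqref{eq:D} and let $1\le k\le N-1$. There is $j=j(k)\in\{1,\dots,k\}$ such that $\Phi_j(t)/t\to\infty$ as $t\to\infty$, and
\begin{equation}\label{eq:tail}
 \liminf_{\lambda\to\infty}\lambda^{k+1-j}\int_{\{[F]_j\ge\lambda^j\}}[F]_j\,d\nu(F)=0
\end{equation}
for every finite Borel measure $\nu$ on $\Rmn$ with $\int G\,d\nu<\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{le:Phi}, $G(tJ_k)\le\sum_{j\le k}\Phi_j(\tau^2t^j)$. After a change of variables, \eqref{eq:D} gives a $j\le k$ for which $\int_1^\infty\psi(t)t^{-\gamma}dt=\infty$, where $\psi(t)=\Phi_j(t)/t$ and $\gamma=\frac{k+1}j>1$. The function $\psi$ is continuous and nondecreasing, so it tends to infinity. By Tonelli's theorem,
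\[
 \int_1^\infty t^{1-\gamma}\,d\psi(t)=(\gamma-1)\int_1^\infty\frac{\psi(t)-\psi(1)}{t^\gamma}\,dt=\infty ,
\]
while
\[
 \int_1^\infty\int_{\{[F]_j\ge t\}}[F]_j\,d\nu(F)\,d\psi(t)\le\int\Phi_j([F]_j)\,d\nu(F)<\infty .
\]
Thus the inner integral cannot exceed a positive multiple of $t^{1-\gamma}$ for all large $t$. Now put $t=\lambda^j$.
\end{proof}

\subsection{Examples of gauges}\label{su:examples}

If each function $t^{-k}G(tJ_k)$, $k\le N-1$, is monotone for large $t$, then \eqref{eq:D} implies \eqref{eq:L}. Indeed, these functions must then tend to infinity, and for $t=\tau^{-2}[F]_k^{1/k}$ large, Lemma \ref{le:Phi} and \eqref{eq:sing} give $t^k\le G(tJ_k)\le\sum_{j\le k}\Phi_j([F]_j)\le kG(F)$.

Let $S\subset\{1,\dots,N\}$ contain $1$, and let $p_1=p$ and $p_j\ge1$. The gauge $G(F)=\sum_{j\in S}[F]_j^{p_j}$ satisfies \eqref{eq:D} if and only if
\begin{equation}\label{eq:powers}
 \max\{jp_j:\ j\in S,\ j\le k\}\ge k+1\qquad\text{for }k=1,\dots,N-1,
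\end{equation}
and then it satisfies \eqref{eq:L}. For instance, $p_j=\frac{j+1}j$ for $j\le N-1$ is admissible in every dimension, and so is $|F|^2+[F]_2^{N/2}$.

Now let $m=n=3$ and $G(F)=\Phi(|F|)+\Psi(|\cof F|)$, where $\Phi$ and $\Psi$ are convex, nondecreasing, zero at the origin, and comparable at infinity to $t^2\log^{-a}t$ and $t^{3/2}\log^{-b}t$. This is a gauge for any $p<2$, and it satisfies \eqref{eq:L}. It satisfies \eqref{eq:D} if and only if $a\le1$ and $b\le1$.

\section{Calculus with complement values}\label{se:calculus}

We first show that fractional gradients cannot oscillate where the function is prescribed. At a positive distance from $\O$ this is due to \cite{KS}. The version below also covers $\p\O$, which may have positive measure.

\begin{lem}\label{le:outside}
Let $Z\subset\Rn$ be measurable. Let $\{w_i\}$ be bounded in $H^{s,p}(\Rn)$, with $w_i\to0$ in $L^p(\Rn)$ and $w_i=0$ a.e.\ in $Z$. Then $D^sw_i\to0$ in measure on bounded subsets of $Z$.
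\end{lem}
\begin{proof}
If $s=1$ then $Dw_i=0$ a.e.\ in $Z$, so let $s<1$. Given $w\in H^{s,p}(\Rn)$, put $h=\mc M|D^sw|$. We claim that, for $x,y$ outside a null set,
\begin{equation}\label{eq:pointwise}
 |w(x)-w(y)|\le C|x-y|^s\,(h(x)+h(y)),\qquad |D^sw(x)|\le C\int\frac{|w(z)|}{|x-z|^{n+s}}\,dz .
\end{equation}
For $w\in C_c^\infty$, Proposition \ref{pr:basic}\,d) bounds $|w(x)-w(y)|$, with $r=|x-y|$, by a multiple of
\[
 \int_{B(x,2r)}\frac{|D^sw(z)|}{|x-z|^{n-s}}\,dz+\int_{B(y,3r)}\frac{|D^sw(z)|}{|y-z|^{n-s}}\,dz+r\int_{B(x,2r)^c}\frac{|D^sw(z)|}{|x-z|^{n+1-s}}\,dz .
\]
Summing over dyadic annuli yields the first inequality. It extends to $H^{s,p}$ by density and the continuity of $\mc M$ in $L^p$. For the second, let $\varrho_\e$ be a standard mollifier. Since $|D^s\varrho_1(z)|\le C|z|^{-n-s}$, by scaling $|D^s\varrho_\e(z)|\le C|z|^{-n-s}$ for all $\e$. It remains to let $\e\to0$ in $\varrho_\e*D^sw=w*D^s\varrho_\e$.

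By the theorems of Lebesgue and Egorov, it suffices to prove the convergence on compact sets $K\subset Z$ for which there is $r_0>0$ with $|Z\cap B(x,r)|\ge\frac12|B(x,r)|$ for all $x\in K$ and $r\le r_0$. Put $\delta(y)=\dist(y,K)$, and let $w=0$ a.e.\ in $Z$. If $0<\delta(y)\le r_0$, the set $Z\cap B(y,2\delta(y))$ has measure at least $c\,\delta(y)^n$. Averaging the first inequality of \eqref{eq:pointwise} over $x$ in this set gives $|w(y)|\le C\delta(y)^s\mc Mh(y)$ for a.e.\ such $y$. Moreover, $\int_K|x-y|^{-n-s}dx\le C\delta(y)^{-s}$. Hence, for $r\le r_0$, the second inequality of \eqref{eq:pointwise} and H\"older's inequality give
\[
 \int_K|D^sw|\le C\int_{\{0<\delta<r\}}\mc Mh+C_r|K|\,\|w\|_{L^p}\le C\,|\{0<\delta<r\}|^{1-\frac1p}\|D^sw\|_{L^p}+C_r|K|\,\|w\|_{L^p}.
\]
We apply this to $w_i$, and let $i\to\infty$ and then $r\to0$.
\end{proof}

The second lemma realizes a classical gradient as a fractional one with zero complement value. The cut-off procedure of \cite{KS} does so up to a small error. For densities without a growth bound, a small error can make the energy infinite, so we need it to vanish where the gradient is supported.

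\begin{lem}\label{le:exact}
Let $K\subset\O$ be compact. Let $\{\phi_i\}$ be bounded in $W^{1,p}(\Rn)$, with $\phi_i=0$ in $K^c$ and $\phi_i\to0$ in $L^p$. Then there are $u_i\in H^{s,p}_0(\O)$ with $u_i\to0$ in $L^p$ such that $e_i:=D^su_i-D\phi_i$ vanishes in $K$ and tends to zero in $L^1(\Rn)\cap L^\infty(\Rn)$.
\end{lem}
\begin{proof}
For $s=1$ take $u_i=\phi_i$. For $s<1$, choose $\theta,\zeta\in C_c^\infty(\O)$ with $\theta=1$ near $K$ and $\zeta=1$ near $\supp\theta$, and let $U=\{\theta\ne0\}$. Let $\psi\in L^p(U)$ be extended by zero. Then $(1-\zeta)\mc L\psi$ is a smooth function, and it and its gradient are bounded by $C\|\psi\|_{L^p}(1+|x|)^{s-n-1}$. Therefore
\[
 \mc Q\psi:=\mc I\bigl((1-\zeta)\mc L\psi\bigr)\qquad\text{satisfies}\qquad\|\mc Q\psi\|_{W^{1,\infty}(\Rn)}\le C\|\psi\|_{L^p}.
\]
So $\theta\mc Q$ is compact on $L^p(U)$, and $\mathrm{Id}-\theta\mc Q$ has closed range of finite codimension.

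The subspace $\{\theta\,\mc Iz:z\in C_c^\infty(\O)\}$ is dense in $L^p(U)$. Indeed, if $f\in L^{p'}(U)$ annihilates it, then $\mc I(\theta f)=0$ in $\O$. For small $\e$, the mollification $f_\e$ of $\theta f$ then satisfies $0=\int f_\e\,\mc If_\e=c\int|\xi|^{s-1}|\hat f_\e|^2$, so $f=0$.

Consequently, there is a finite-dimensional $Y\subset C_c^\infty(\O)$ for which $(\psi,z)\mapsto\psi-\theta(\mc Q\psi-\mc Iz)$ maps $L^p(U)\times Y$ onto $L^p(U)$. By the open mapping theorem, there are $\psi_i\to0$ in $L^p(U)$ and $z_i\to0$ in $Y$ with
\[
 \psi_i=\phi_i+\theta b_i,\qquad b_i:=\mc Q\psi_i-\mc Iz_i\to0\ \text{ in }W^{1,\infty}(\Rn).
\]
In particular, $\{\psi_i\}$ is bounded in $W^{1,p}(\Rn)$. Minkowski's inequality gives $\|\mc L\psi\|_{L^q}\le C\|\psi\|_{L^q}^s\|D\psi\|_{L^q}^{1-s}$ for $q\ge1$. With $q=p$ it shows that $\mc L\psi_i\to0$ in $L^p$, and with $q=1$ and mollification, that $\mc I\mc L\psi_i=\psi_i$. Define $u_i=\zeta\mc L\psi_i+z_i$. Then $u_i=0$ in $\O^c$, $u_i\to0$ in $L^p$, and
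\[
 \mc Iu_i=\psi_i-b_i=\phi_i-(1-\theta)b_i .
\]
Thus $D\mc Iu_i-D\phi_i=-D((1-\theta)b_i)$ vanishes in $K$ and tends to zero uniformly. By the decay \eqref{eq:decay}, which only uses the support of $u_i$, it also tends to zero in $L^1$. Hence $D\mc Iu_i\in L^p$, so $u_i\in H^{s,p}_0(\O)$ and $D^su_i=D\mc Iu_i$.
\end{proof}

\section{Truncation and Piola identities}\label{se:Piola}

Let $\mc D^k$ be the space of smooth, compactly supported $k$-forms on $\Rm$. The pull-back of a $k$-covector $\xi$ by $F\in\Rmn$ satisfies $|F^*\xi|\le[F]_k|\xi|$, and its coefficients are linear in the minors of order $k$ of $F$. For a Sobolev map $v$ and a form $\eta$ we put $v^*\eta(x)=Dv(x)^*\eta(v(x))$.

\begin{defi}
Let $U\subset\Rn$ be open and $1\le k\le N$. A map $v\in W^{1,1}_{\loc}(U,\Rm)$ satisfies the \emph{Piola identity} $(P_k)$ if $[Dv]_{k-1},[Dv]_k\in L^1_{\loc}(U)$ and $d(v^*\eta)=v^*d\eta$ in the sense of distributions for all $\eta\in\mc D^{k-1}$.
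\end{defi}

Identity $(P_1)$ is the chain rule and always holds. We will use three facts on rectifiable currents in $\Rm$, which here have integer multiplicity and compact support \cite[4.1.24, 4.1.30, 4.2.10]{Federer}. The mass is denoted by $\Ms$.
\begin{enumerate}[(C1)]
\item If $w$ is $C^1$ and $A$ is a Borel subset of an oriented $i$-simplex, then $\xi\mapsto\int_Aw^*\xi$ is a rectifiable $i$-current of mass at most $\int_A[Dw]_i\,d\mc H^i$.
\item A series of rectifiable currents supported in a fixed ball, with summable masses, is rectifiable.
\item (Isoperimetric inequality.) If $2\le i\le m$ and $Z$ is a rectifiable $(i-1)$-current with $\p Z=0$, there is a rectifiable $i$-current $Y$ with $\p Y=Z$ and $\Ms(Y)\le C\,\Ms(Z)^{i/(i-1)}$.
\end{enumerate}
We also recall that a $W^{1,1}$ map and its gradient agree with a $C^1$ map and its gradient outside a set of arbitrarily small measure \cite[Sect.\ 6.6]{EG}. Finally, we need a selection principle.

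\begin{lem}\label{le:select}
Consider finitely many independent random points and finitely many nonnegative integrable Borel functions $X$ of them. Suppose that each function depends on at most $d$ points and each point enters at most $d$ functions. Then there is a choice of the points for which $X\le(2d)^d\,\mathbb EX$ for every $X$.
\end{lem}
\begin{proof}
Fix the points one at a time, and follow the expectation of each $X$ with respect to the points not yet fixed. Fixing a point changes at most $d$ of these expectations. By Markov's inequality, each exceeds $2d$ times its previous value with probability at most $\frac1{2d}$, so the point can be chosen so that none does. Each expectation changes at most $d$ times.
\end{proof}

\begin{teo}\label{th:trunc}
Let $1\le j\le k\le N-1$, let $B\subset\Rn$ be a ball, and let $v\in W^{1,1}(2B,\Rm)$ satisfy $(P_j)$. Put $f=[Dv]_j\,\chi_{2B}$, let $\lambda>0$ satisfy $\fint_{2B}f\le\lambda^j$, and let $E=\{\mc Mf>2\lambda^j\}$. Then for each $\eta\in\mc D^k$ there is a $k$-form $\alpha$ on $B$ such that
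\begin{equation}\label{eq:bounds}
 \|\alpha\|_{L^\infty}\le C\lambda^k\|\eta\|_{L^\infty},\qquad\|d\alpha\|_{L^\infty}\le C\lambda^{k+1}\|d\eta\|_{L^\infty},
\end{equation}
with $C=C(m,n)$, and
\[
 \alpha=v^*\eta\quad\text{and}\quad d\alpha=v^*d\eta\qquad\text{a.e.\ in }B\setminus E .
\]
\end{teo}
\begin{proof}
Constants $C$ depend only on $m$ and $n$. Constants $C'$ may also depend on $\lambda$ and $\eta$.

\emph{Step 1: reductions.} Let $\supp\eta\subset B(0,t_0)$. Take a smooth bounded $\vartheta$ with $0\le\vartheta'\le1$ and $\vartheta(t)=t$ in $[0,t_0]$, and let $\pi(y)=\vartheta(|y|)y/|y|$. Then $\pi$ is smooth, bounded and $1$-Lipschitz, and $\pi^*\eta=\eta$. Let $\zeta\in\mc D^{j-1}$, and let $\f\in C_c^\infty(\Rm)$ equal $1$ near $0$. By $(P_j)$, the forms $v^*d(\f(\cdot/t)\,\pi^*\zeta)$ are closed. By dominated convergence, they tend in $L^1(2B)$ to $(\pi\circ v)^*d\zeta$ as $t\to\infty$. So we replace $v$ by $\pi\circ v$, keeping $f$ and $E$, and from now on we use only that
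\[
 v\text{ is bounded},\qquad[Dv]_j\le f,\qquad v^*d\zeta\text{ is closed for all }\zeta\in\mc D^{j-1}.
\]
We fix Borel representatives for which the first two properties hold everywhere in $2B$. We also fix disjoint Borel sets $A_1,A_2,\dots$ covering almost all of $2B$, on each of which $v$ and $Dv$ agree with a $C^1$ map and its gradient.

Let $\delta>0$. Choose a compact $K\subset B\setminus E$ with $|B\setminus(E\cup K)|<\delta$, and $w\in C^1(\Rn,\Rm)$, such that $v=w$, $Dv=Dw$ and $f\le2\lambda^j$ in $K$. Then choose an open $V$ with $K\subset V\subset B$ so small that
\[
 [Dw]_j\le3\lambda^j\ \text{ in }V,\qquad\int\rho<\delta,\quad\text{where }\rho:=(f+3\lambda^j)\chi_{V\setminus K}.
\]

\emph{Step 2: a covering.} Let $R$ be the radius of $B$ and $0<\e<R$. The function
\[
 r(x)=\tfrac1{20}\min\bigl\{R,\max\{\e,\dist(x,E^c)\}\bigr\}
\]
is $\frac1{20}$-Lipschitz. Take a maximal family of points $z_a\in\bar B$ such that the balls $B(z_a,r_a/5)$, with $r_a=r(z_a)$, are disjoint. The family is finite, and the balls $B(z_a,r_a/2)$ cover $\bar B$. Put $B_a=B(z_a,r_a)$. Since $|r-r_a|\le r_a/20$ in $B_a$, intersecting balls have radii in ratio at most $\frac{21}{19}$, and each $B_a$ meets at most $C$ others. Take a smooth partition of unity $\{\phi_a\}$ on $B$, with $\supp\phi_a\subset B_a$, $0\le\phi_a\le1$ and $|d\phi_a|\le C/r_a$.

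An \emph{$i$-cell} is a tuple $\sigma=(a_0<\dots<a_i)$ with $B_{a_0}\cap\dots\cap B_{a_i}\ne\emptyset$. Its face $\sigma_l$ is obtained by deleting $a_l$. We put $r_\sigma=r_{a_0}$ and $B_\sigma=B(z_{a_0},4r_\sigma)$. Then $B_{a_l}\subset B_\sigma\Subset2B$ and $2B_{\sigma_l}\subset B(z_{a_0},12r_\sigma)$. More precisely, $B_{\sigma'}\subset2B_\sigma$ for every cell $\sigma'$ contained in $\sigma$. Moreover,
\begin{equation}\label{eq:average}
 \fint_{B_\sigma}f\le C\lambda^j .
\end{equation}
Indeed, either $20r_\sigma=R$, and we use $\fint_{2B}f\le\lambda^j$, or there is a point of the closed set $E^c$ within distance $20r_\sigma$ of $z_{a_0}$.

\emph{Step 3: currents of dimension $j$.} Pick $x_a\in B_a$ independently and uniformly at random, and let $\Delta_\sigma\subset B_\sigma$ be the oriented affine simplex with vertices $x_{a_0},\dots,x_{a_i}$. For $i\le k+1\le n$ it is almost surely nondegenerate. If $\sigma$ is a $j$-cell and $g\ge0$ is Borel, then
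\begin{equation}\label{eq:expect}
 \mathbb E\int_{\Delta_\sigma}g\,d\mc H^j\le Cr_\sigma^j\fint_{B_\sigma}g .
\end{equation}
To see this, note that $\mc H^j(\Delta_\sigma)\le Cr_\sigma^j$. For fixed barycentric coordinates $t_l$, one of them is at least $\frac1{j+1}$, so the random point $\sum t_lx_{a_l}$ has density at most $Cr_\sigma^{-n}\chi_{B_\sigma}$.

By \eqref{eq:expect}, almost surely $f$ is integrable on $\Delta_\sigma$ and the sets $A_1,A_2,\dots$ cover $\mc H^j$-almost all of $\Delta_\sigma$. Then (C1) and (C2) show that
\[
 T_\sigma(\xi):=\int_{\Delta_\sigma}v^*\xi,\qquad\xi\in\mc D^j,
\]
is a rectifiable current, with $\Ms(T_\sigma)\le\int_{\Delta_\sigma}f\,d\mc H^j$.

Now let $\sigma$ be a $(j+1)$-cell and $\zeta\in\mc D^{j-1}$. The mollifications of $v^*d\zeta$ are smooth and closed, so their integrals over $\p\Delta_\sigma$ vanish. Applying \eqref{eq:expect} on each face to the modulus of the mollification error, we get $\mathbb E\,|\int_{\p\Delta_\sigma}v^*d\zeta|=0$. Letting $\zeta$ run through a countable $C^1$-dense set, we conclude that almost surely
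\begin{equation}\label{eq:cycle}
 \p\sum_l(-1)^lT_{\sigma_l}=0 .
\end{equation}

We apply Lemma \ref{le:select} to the integrals of $f$ and $\rho$ over the $j$-dimensional simplices, and to the characteristic functions of the null events excluded above. We obtain points $x_a$, fixed from now on, for which all those almost sure properties hold and, by \eqref{eq:average} and \eqref{eq:expect},
\begin{equation}\label{eq:chosen}
 \Ms(T_\sigma)\le C(\lambda r_\sigma)^j,\qquad\int_{\Delta_\sigma}\rho\,d\mc H^j\le Cr_\sigma^j\fint_{B_\sigma}\rho\qquad\text{for every $j$-cell }\sigma .
\end{equation}

\emph{Step 4: currents of higher dimension.} Let $j\le i\le k+1$. Call an $i$-cell $\sigma$ \emph{interior} if $\Delta_\sigma\subset V$; its faces are then interior too. Put $S_\sigma(\xi)=\int_{\Delta_\sigma}w^*\xi$ if $\sigma$ is interior, and $S_\sigma=0$ otherwise. By (C1) and \eqref{eq:sing}, $\Ms(S_\sigma)\le C(\lambda r_\sigma)^i$. By induction on $i$, we construct rectifiable $i$-currents $T_\sigma$ such that
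\begin{gather}
 \Ms(T_\sigma)\le C(\lambda r_\sigma)^i,\qquad\p T_\sigma=\sum_l(-1)^lT_{\sigma_l}\quad\text{if }i>j,\label{eq:chain}\\
 \Ms(T_\sigma-S_\sigma)\le C(\lambda r_\sigma)^{i-j}\sum_{\sigma'}\int_{\Delta_{\sigma'}}\rho\,d\mc H^j\qquad\text{if $\sigma$ is interior},\label{eq:close}
\end{gather}
where $\sigma'$ runs over the $j$-cells contained in $\sigma$. For $i=j$ these hold by \eqref{eq:chosen} and because $v^*\xi=w^*\xi$ in $K$. For $i>j$, put
\[
 Z_\sigma=\sum_l(-1)^lT_{\sigma_l}-\p S_\sigma .
\]
If $\sigma$ is interior, Stokes' theorem gives $Z_\sigma=\sum_l(-1)^l(T_{\sigma_l}-S_{\sigma_l})$. In either case $Z_\sigma$ is rectifiable, with $\Ms(Z_\sigma)\le C(\lambda r_\sigma)^{i-1}$. Also $\p Z_\sigma=0$, by \eqref{eq:cycle} if $i=j+1$, and by \eqref{eq:chain} for the faces if $i>j+1$. By (C3) there is $Y_\sigma$ with $\p Y_\sigma=Z_\sigma$ and
\[
 \Ms(Y_\sigma)\le C\,\Ms(Z_\sigma)^{\frac i{i-1}}\le C\lambda r_\sigma\,\Ms(Z_\sigma).
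\]
Then $T_\sigma=S_\sigma+Y_\sigma$ satisfies \eqref{eq:chain} and \eqref{eq:close}.

\emph{Step 5: Whitney forms.} Given a real function $c$ on the $i$-cells, we extend it as an alternating function of the indices and define on $B$
\[
 \mc Wc=\sum_{a_0,\dots,a_i}c(a_0,\dots,a_i)\,\phi_{a_0}\,d\phi_{a_1}\wedge\dots\wedge d\phi_{a_i}.
\]
At a point $x$, only the indices with $x\in B_a$ contribute, and any distinct such indices form a cell. We call these the \emph{cells at $x$}. Thus $|\mc Wc(x)|\le C\max r_\sigma^{-i}|c(\sigma)|$, with the maximum over the $i$-cells at $x$. The relations $\sum\phi_a=1$ and $\sum d\phi_a=0$ have two consequences.

First, $d\,\mc Wc=\mc Wc'$, where $c'(\sigma)=\sum_l(-1)^lc(\sigma_l)$; indeed, in $\mc Wc'$ only the term $l=0$ survives. Second, let $c(\sigma)=\int_{\Delta_\sigma}\omega=\frac1{i!}\,\omega(x_{a_1}-x_{a_0},\dots,x_{a_i}-x_{a_0})$ for a constant $i$-covector $\omega$. On expanding, the terms containing $x_{a_0}$ drop out, and
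\begin{equation}\label{eq:constant}
 \mc Wc(x)=Dh_\e(x)^*\omega,\qquad\text{where }h_\e:=\sum_a\phi_ax_a .
\end{equation}
Note that $|h_\e(x)-x|\le Cr(x)$ and $|Dh_\e(x)|=|\sum_a(x_a-x)\otimes D\phi_a(x)|\le C$.

Define $\alpha_\e=\mc W(\sigma\mapsto T_\sigma(\eta))$, using the $k$-cells. By \eqref{eq:chain}, $d\alpha_\e=\mc W(\sigma\mapsto T_\sigma(d\eta))$, using the $(k+1)$-cells, and $\alpha_\e$ satisfies \eqref{eq:bounds}.

\emph{Step 6: passage to the limit.} Let $(\xi,i)$ be $(\eta,k)$ or $(d\eta,k+1)$, let $\e<\dist(K,V^c)$, and let $x\in K$. Then $r(x)=\e/20$. So every $i$-cell $\sigma$ at $x$ has $\e/21\le r_\sigma\le\e/19$ and $2B_\sigma\subset B(x,\e)$, and is interior. Consider the constant covector $\omega_x=v^*\xi(x)=w^*\xi(x)$. By \eqref{eq:chosen}, \eqref{eq:close} and the uniform continuity of $w^*\xi$ on $\bar B$,
\[
 \Bigl|T_\sigma(\xi)-\int_{\Delta_\sigma}\omega_x\Bigr|\le\e^i\Bigl(C'\fint_{B(x,\e)}\rho+o(1)\Bigr)\qquad\text{as }\e\to0,
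\]
uniformly in $x$. Using \eqref{eq:constant} and integrating, we obtain
\begin{equation}\label{eq:L1}
 \limsup_{\e\to0}\int_K\bigl|\mc W(\sigma\mapsto T_\sigma(\xi))(x)-Dh_\e(x)^*\omega_x\bigr|\,dx\le C'\delta .
\end{equation}

Along a sequence $\e\to0$, $\alpha_\e$ and $d\alpha_\e$ converge weakly$^*$ in $L^\infty$ to a form $\alpha^\delta$ and to $d\alpha^\delta$, and $h_\e$ converges weakly$^*$ in $W^{1,\infty}$ to some $h$. We have $h(x)=x$ in $K$, so $Dh$ is the identity a.e.\ in $K$. Minors are weakly$^*$ continuous in $W^{1,\infty}$ \cite[Th.\ 8.20]{Dac}, so $Dh_\e(x)^*\omega_x$ converges weakly$^*$ in $L^\infty(K)$ to $v^*\xi$. Hence \eqref{eq:L1} gives
\[
 \int_K\bigl(|\alpha^\delta-v^*\eta|+|d\alpha^\delta-v^*d\eta|\bigr)\le C'\delta .
\]
The same bound holds over $B\setminus E$, because there the integrand is at most $C'$, by \eqref{eq:bounds} and \eqref{eq:sing}. Since \eqref{eq:bounds} is uniform in $\delta$, any weak$^*$ limit $\alpha$ of $\alpha^\delta$ as $\delta\to0$ has the required properties.
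\end{proof}

For a given $j$, define the continuous cut-off
\[
 \theta_\lambda(F)=\min\bigl\{1,(3-\lambda^{-j}[F]_j)^+\bigr\}.
\]
It increases to $1$ as $\lambda\to\infty$. By \eqref{eq:sing}, $\theta_\lambda(F)[F]_i\le(3\lambda)^i$ for $i\ge j$.

\begin{cor}\label{co:approx}
In the situation of Theorem \ref{th:trunc}, let $\lambda\ge1$, and let $\psi$ be a smooth $(n-k-1)$-form with compact support in $B$. Then
\[
 \Bigl|\int_B\theta_\lambda(Dv)\bigl(v^*d\eta\wedge\psi+(-1)^kv^*\eta\wedge d\psi\bigr)\Bigr|\le C_{\eta,\psi}\,\lambda^{k+1-j}\int_{2B\cap\{[Dv]_j\ge\lambda^j\}}[Dv]_j ,
\]
where $C_{\eta,\psi}$ does not depend on $v$ or $\lambda$.
\end{cor}
\begin{proof}
The form $d\alpha\wedge\psi+(-1)^k\alpha\wedge d\psi$ has integral zero. It coincides with the integrand a.e.\ in $B\setminus E$, where $f\le2\lambda^j$, and both are bounded by $C_{\eta,\psi}\lambda^{k+1}$. Finally, $E\subset\{\mc M(f\chi_{\{f\ge\lambda^j\}})>\lambda^j\}$, so the weak type inequality gives $|E|\le C\lambda^{-j}\int_{\{f\ge\lambda^j\}}f$.
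\end{proof}

\begin{teo}\label{th:Piola}
Let $G$ be a gauge satisfying \eqref{eq:D} and \eqref{eq:L}, and let $v\in W^{1,1}_{\loc}(U,\Rm)$ with $G(Dv)\in L^1_{\loc}(U)$. Then $v$ satisfies $(P_1),\dots,(P_{N-1})$. If $[Dv]_N\in L^1_{\loc}(U)$, it also satisfies $(P_N)$.
\end{teo}
\begin{proof}
By \eqref{eq:L}, $[Dv]_k\in L^1_{\loc}$ for $k\le N-1$. Suppose that $(P_1),\dots,(P_k)$ hold for some $k\le N-1$, and that $[Dv]_{k+1}\in L^1_{\loc}$. Let $2B\Subset U$, and apply Corollary \ref{co:approx} with the index $j=j(k)$ of Lemma \ref{le:tail}. By that lemma, applied to the image under $Dv$ of the Lebesgue measure on $2B$, the right-hand side tends to zero along a sequence $\lambda\to\infty$. By dominated convergence, $d(v^*\eta)=v^*d\eta$ in $B$. This proves $(P_{k+1})$.
\end{proof}

\begin{remark}
Let $m=n$, let $G$ be as in Theorem \ref{th:Piola}, and let $u\in H^{s,p}(\Rn,\Rn)$ with $G(D^su)\in L^1_{\loc}(\Rn)$. Applying $(P_{n-1})$ to cut-offs of the forms $y_{i_1}dy_{i_2}\wedge\dots\wedge dy_{i_{n-1}}$ gives $\Div\cof D^su=0$. If also $\cof D^su\in L^q(\Rn)$ for some $q\in[1,\infty]$, we can test with cut-offs of $\mc I\f$ and use \eqref{eq:decay} to obtain $\int\cof D^su\,D^s\f=0$ for all $\f\in C_c^\infty(\Rn)$. This is the weak form of the fractional Piola identity of \cite{BCM}, now without the restriction $p\ge n-1$.
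\end{remark}

\section{Weak continuity of the minors}\label{se:weak}

Under our assumptions the minors of order $N$ need not be bounded in $L^1$, so we express their continuity through Young measures. Recall that a bounded sequence $\{F_i\}$ in $L^p(U,\Rmn)$ has a subsequence that \emph{generates} probability measures $\{\nu_x\}_{x\in U}$. This means that $\f(F_i)$ converges weakly in $L^1_{\loc}$ to $x\mapsto\int\f\,d\nu_x$ whenever $\f$ is continuous and $\{\f(F_i)\}$ is locally equiintegrable. If, in addition, $y_i\to y$ locally in measure, and $H\ge0$ is Lebesgue$\times$Borel measurable and lower semicontinuous in its last two variables, then \cite{Balder}
\begin{equation}\label{eq:Balder}
 \liminf_{i\to\infty}\int_UH(x,y_i(x),F_i(x))\,dx\ge\int_U\int H(x,y(x),F)\,d\nu_x(F)\,dx .
\end{equation}

\begin{teo}\label{th:weak}
Let $G$ be a gauge satisfying \eqref{eq:D} and \eqref{eq:L}. Let $v_i\weakc v$ in $W^{1,p}(\O,\Rm)$ with $\sup_i\int_\O G(Dv_i)<\infty$, and let $\{Dv_i\}$ generate $\{\nu_x\}$. Then for a.e.\ $x\in\O$ there are continuous $\vartheta_l:\Rmn\to[0,1]$, increasing pointwise to $1$, such that each $\vartheta_l\,\vec\mu$ is $\nu_x$-integrable and
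\begin{equation}\label{eq:minors}
 \lim_{l\to\infty}\int\vartheta_l(F)\,\vec\mu(F)\,d\nu_x(F)=\vec\mu(Dv(x)).
\end{equation}
In particular, $\mu(Dv_i)\weakc\mu(Dv)$ in $L^1(\O)$ for every minor $\mu$ such that $\{\mu(Dv_i)\}$ is equiintegrable.
\end{teo}
\begin{proof}
We begin with the usual localization \cite{KP}. For a subsequence, $G(Dv_i)\,dx$ converges weakly$^*$ to a finite measure $\gamma$. Almost every $x_0\in\O$ has the following properties: $\gamma(\bar B(x_0,r))=O(r^n)$; $v$ is differentiable at $x_0$ in the $L^1$ sense; and $x_0$ is a Lebesgue point of $x\mapsto\int\f\,d\nu_x$ for all $\f$ in a countable dense subset of $C_0(\Rmn)$. Fix such a point, and put $A=Dv(x_0)$, $\nu=\nu_{x_0}$ and $B=B(0,1)$. Given $r_l\to0$, a diagonal argument provides $i_l\to\infty$ such that
\[
 w_l(x)=r_l^{-1}\bigl(v_{i_l}(x_0+r_lx)-v(x_0)\bigr)
\]
converges to $Ax$ in $L^1(2B)$, $\sup_l\int_{2B}G(Dw_l)<\infty$, and $\{Dw_l\}$ generates the constant family $\nu$. By \eqref{eq:Balder}, $\int G\,d\nu<\infty$. So, by \eqref{eq:L}, the minors of order at most $N-1$ are $\nu$-integrable.

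Since $\{Dw_l\}$ is bounded in $L^p$, we have $\int F\,d\nu=A$. Assume that, for some $1\le k\le N-1$,
\begin{equation}\label{eq:induction}
 \int\mu\,d\nu=\mu(A)\qquad\text{for all minors $\mu$ of order }k .
\end{equation}
Let $\mu$ now be a minor of order $k+1$, with rows $a_0<\dots<a_k$. Choose $\eta\in\mc D^k$ equal to $y_{a_0}dy_{a_1}\wedge\dots\wedge dy_{a_k}$ near $A\bar B$, and $\f\in C_c^\infty(B)$ with $\int\f=1$. Let $\psi$ be $\pm\f$ times the exterior product of the $dx_b$ over the columns $b$ not involved in $\mu$. We choose the sign so that $F^*d\eta(Ax)\wedge\psi=\mu(F)\f\,dx$ in $B$ for all $F$.

Let $j=j(k)$. By Theorem \ref{th:Piola}, each $w_l$ satisfies $(P_j)$. By Lemmas \ref{le:Phi} and \ref{le:tail}, $\{[Dw_l]_j\}$ is bounded and equiintegrable in $L^1(2B)$. Thus, for $\lambda$ large, Corollary \ref{co:approx} applies to all $w_l$, and we let $l\to\infty$. On the left we use that $\theta_\lambda(F)F^*\eta(y)$ and $\theta_\lambda(F)F^*d\eta(y)$ are bounded, continuous, and Lipschitz in $y$ uniformly in $F$. On the right we use the equiintegrability and that $\{[F]_j\ge\lambda^j\}$ is closed. The result is
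\[
 \Bigl|\int\theta_\lambda\,\mu\,d\nu+(-1)^k\int_B\Bigl(\int\theta_\lambda(F)F^*\eta(Ax)\,d\nu(F)\Bigr)\wedge d\psi\Bigr|\le C\lambda^{k+1-j}\int_{\{[F]_j\ge\lambda^j\}}[F]_j\,d\nu .
\]
As $\lambda\to\infty$, by dominated convergence and \eqref{eq:induction}, the second term on the left tends to
\[
 (-1)^k\int_BA^*\eta(Ax)\wedge d\psi=-\int_BA^*d\eta(Ax)\wedge\psi=-\mu(A).
\]
By \eqref{eq:tail}, the right-hand side tends to zero along an increasing sequence $\lambda_l\to\infty$ that does not depend on $\mu$. Hence $\int\theta_{\lambda_l}\mu\,d\nu\to\mu(A)$.

If $k+1\le N-1$, dominated convergence gives \eqref{eq:induction} for the order $k+1$, and we continue. When $k+1=N$, we obtain \eqref{eq:minors} with $\vartheta_l=\theta_{\lambda_l}$.

Finally, if $\{\mu(Dv_i)\}$ is equiintegrable, then $\mu$ is $\nu_x$-integrable for a.e.\ $x$, and the weak limit is $\int\mu\,d\nu_x$. This equals $\mu(Dv(x))$ by \eqref{eq:minors}.
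\end{proof}

Although the integral in \eqref{eq:minors} is improper, it suffices for Jensen's inequality.

\begin{lem}\label{le:Jensen}
Let $\nu$ be a probability measure on $\Rmn$ and $A\in\Rmn$. Suppose that $\int\vartheta_l\,\vec\mu\,d\nu\to\vec\mu(A)$, with $\vartheta_l$ as in Theorem \ref{th:weak}. Then $H(A)\le\int H\,d\nu$ for every Borel polyconvex $H:\Rmn\to[0,\infty]$.
\end{lem}
\begin{proof}
We may assume that $\int H\,d\nu<\infty$. Write $H=P\circ\vec\mu$, and let $\mc C\subset\R^{\tau+1}$ be the epigraph of $P$. The map $X=(\vec\mu,H)$ takes values in the convex set $\mc C$, $\nu$-a.e. The point $z=(\vec\mu(A),\int H\,d\nu)$ satisfies
\[
 \ell(z)=\lim_{l\to\infty}\int\vartheta_l\,\ell(X)\,d\nu\qquad\text{for every affine function }\ell .
\]
Let $\Pi$ be an affine subspace of least dimension that contains $X$ $\nu$-a.e.; then $z\in\Pi$. If $z\notin\mc C$, separation within $\Pi$ gives an affine $\ell$, nonconstant on $\Pi$, with $\ell(z)=0$ and $\ell\ge0$ on $\mc C\cap\Pi$. By monotone convergence, $\int\ell(X)\,d\nu=0$. So $\ell(X)=0$ $\nu$-a.e., contradicting the minimality of $\Pi$. Hence $z\in\mc C$, which is the claim.
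\end{proof}

\section{Existence and nonexistence of minimizers}\label{se:existence}

We can now prove that \eqref{eq:D} is sufficient.

\begin{teo}\label{th:existence}
Let $m,n\ge2$, $0<s\le1$ and $1<p<\infty$, and let $G$ be a gauge satisfying \eqref{eq:D} and \eqref{eq:L}. Let $\O\subset\Rn$ be open and bounded, and assume the following of $W:\Rn\times\Rm\times\Rmn\to\R\cup\{\infty\}$.
\begin{enumerate}[a)]
\item $W$ is Lebesgue$\times$Borel measurable, and lower semicontinuous in $(y,F)$ for a.e.\ $x$.
\item $W(x,y,\cdot)$ is polyconvex for a.e.\ $x\in\O$ and all $y\in\Rm$.
\item For some $c>0$ and $a\in L^1(\Rn)$, for a.e.\ $x\in\Rn$ and all $(y,F)$,
\[
 W(x,y,F)\ge a(x)+c|F|^p+c\,\chi_\O(x)\,G(F).
\]
\end{enumerate}
Then, for every $g\in H^{s,p}(\Rn,\Rm)$, the functional \eqref{eq:I} is sequentially weakly lower semicontinuous on $H^{s,p}_g(\O,\Rm)$ and attains its infimum there.
\end{teo}
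\begin{proof}
Subtracting $a$ from $W$, we assume that $a=0$. Let $u_i\weakc u$ in $H^{s,p}_g(\O,\Rm)$. To prove lower semicontinuity we may pass to a subsequence, and suppose that $I(u_i)$ is bounded and convergent and that $\{D^su_i\}$ generates $\{\nu_x\}_{x\in\Rn}$. By Proposition \ref{pr:basic}, $u_i\to u$ in $L^p$, so \eqref{eq:Balder} yields
\[
 \lim_{i\to\infty}I(u_i)\ge\int_{\Rn}\int W(x,u(x),F)\,d\nu_x(F)\,dx .
\]
We claim that the inner integral is at least $W(x,u(x),D^su(x))$ for a.e.\ $x$. For a.e.\ $x\in\O^c$, Lemma \ref{le:outside} applied to $u_i-u$ shows that $\nu_x$ is the Dirac mass at $D^su(x)$. To treat $\O$, write $D^su_i=Dv_i$ and $D^su=Dv$ in a ball containing $\O$, with $v_i$ and $v$ of mean zero. Then $v_i\weakc v$ in $W^{1,p}$, and $\int_\O G(Dv_i)$ is bounded by c). So the claim follows from Theorem \ref{th:weak} and Lemma \ref{le:Jensen}. Thus $I(u)\le\lim I(u_i)$.

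If $I\equiv\infty$, there is nothing more to prove. Otherwise, c) and Proposition \ref{pr:basic} show that a minimizing sequence has a subsequence converging weakly in $H^{s,p}_g(\O,\Rm)$, and its limit is a minimizer.
\end{proof}

For the converse we need a polyconvex function above $G$ that is not $W^{1,p}$-quasiconvex in the sense of \cite{BM}. The test map is built from a staircase laminate, a device due to Faraco \cite{Faraco}. Laminates of low rank like the one below appear in \cite{FMO,KMSX}. Let $Q=(0,1)^n$.

\begin{lem}\label{le:stair}
Let $G$ be a gauge with $\int_1^\infty G(tJ_k)t^{-k-2}dt<\infty$ for some $1\le k\le N-1$. Let $\mu$ be the upper left minor of order $k+1$, and let
\[
 W_0(F)=G(F)+L\,(1+\mu(F))^+ .
\]
If $L$ is large enough, there is $\phi\in W^{1,p}_0(Q,\Rm)$ with $\int_QW_0(D\phi)<L=W_0(0)$.
\end{lem}
\begin{proof}
Put $d=k+1$. Since $t^p\le C(1+G(tJ_k))$, we have $p<d$. On diagonal matrices, $G$ is even and convex in each entry, hence nondecreasing in its modulus. In particular,
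\[
 C_0:=G(J_d)+\sum_{i\ge1}2^{-di}\,G(2^iJ_k)<\infty .
\]

We build a binary tree of diagonal matrices with root $0$, and give weight $2^{-t}$ to each node of generation $t$. In the first $d$ generations, the zero in the diagonal positions $1,\dots,d$ is successively replaced by $\pm1$. All the resulting matrices except $J_d$ are terminal. Starting from $2^iJ_d$, $i\ge0$, the entry $2^i$ in the positions $1,\dots,d$ is successively replaced either by $0$, which gives a terminal node, or by $2^{i+1}$. After $d$ steps we reach $2^{i+1}J_d$ and repeat. Each nonterminal node is the midpoint of its two children, which differ by a matrix of rank one.

The terminal nodes produced between $2^iJ_d$ and $2^{i+1}J_d$ have total weight at most $2^{-d(i+1)}$, and on them $G\le G(2^{i+1}J_k)$ and $\mu=0$. The weights of all terminal nodes add up to $1$. The weighted sum of $\mu$ over them is $-2^{-d}$, because $\mu$ sums to zero over the $2^d$ sign matrices and only $J_d$ is missing. Also $\mu\ge-1$ on all of them. Hence the weighted sum of $W_0$ over the terminal nodes is at most $C_0+L(1-2^{-d})$.

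We realize the tree by lamination. Let $O$ be open and bounded, $A_\pm=A\pm a\otimes b$, and $\e>0$. Consider $\psi(x)=\zeta(x)\dist(b\cdot x,l^{-1}\mathbb Z)\,a$, where $\zeta\in C_c^\infty(O,[0,1])$ equals $1$ on an open set of nearly full measure and $l$ is large. Then $|D\psi|\le2|a||b|$, and there are disjoint open sets $O_\pm\subset O$ with
\[
 |O_\pm|\le\tfrac12|O|,\qquad A+D\psi=A_\pm\ \text{ in }O_\pm,\qquad\int_{O\setminus(O_+\cup O_-)}W_0(A+D\psi)\le\e .
\]
We assign $Q$ to the root and perform this step at each nonterminal node, assigning $O_\pm$ to its children, with errors $\e$ of sum at most $1$. A generation $t\ge d$ contains one nonterminal node, and its function satisfies $\|D\psi\|_{L^p}\le C2^{t/d-t/p}$. As $p<d$, the sum $\phi$ of all the functions $\psi$ converges in $W^{1,p}_0(Q,\Rm)$.

Up to a null set, $Q$ is the disjoint union of the sets of the terminal nodes, where $D\phi$ is the corresponding matrix, and the sets $O\setminus(O_+\cup O_-)$, where $D\phi=A+D\psi$. Therefore $\int_QW_0(D\phi)\le C_0+1+L(1-2^{-d})$, and it suffices to take $L>2^d(C_0+1)$.
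\end{proof}

For $s=1$, the passage from such a function to nonexistence goes back to \cite{BM}. For $s<1$, the potential $\mc Iu$ does not vanish on $\p\O$. We compensate for this with a density that has a corner at $F=0$ outside $\O$.

\begin{teo}\label{th:nonexistence}
Let $m,n\ge2$, $0<s\le1$ and $1<p<\infty$, and let $G$ be a gauge for which \eqref{eq:D} fails. Let $\O\ne\emptyset$ be open and bounded, with $|\p\O|=0$. Then there is a finite Carath\'eodory function $W$, with $W(x,y,\cdot)$ polyconvex and $W(x,y,F)\ge|F|^p+G(F)$ for all $(x,y,F)$, such that the infimum of $I$ in $H^{s,p}_0(\O,\Rm)$ is finite and is not attained.
\end{teo}
\begin{proof}
Condition \eqref{eq:D} also fails for the gauge $G+|\cdot|^p$, so we may assume that $G\ge|\cdot|^p$. With $\mu$, $L$ and $W_0$ as in Lemma \ref{le:stair}, put
\[
 \beta=\inf\Bigl\{\int_QW_0(D\phi):\phi\in W_0^{1,p}(Q,\Rm)\Bigr\}\in[0,L).
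\]
By scaling, the corresponding infimum on a cube $Q'$ is $\beta|Q'|$; all cubes here are parallel to $Q$. Let $\Lambda=n\max\{W_0(F):|F|\le1+\sqrt n\}$, so that $\Lambda\ge2L$, and define
\[
 W_1(F)=G(F)+L|\mu(F)|+\Lambda|F|,\qquad W(x,y,F)=\begin{cases}W_0(F)+|y|^p&\text{if }x\in\O,\\ W_1(F)&\text{if }x\in\O^c.\end{cases}
\]
This $W$ has the stated structure. Moreover, $W_0(F)\le W_1(F)$ if $|F|\ge\frac12$, and $W_1(F)\le C|F|$ if $|F|\le1$, since $G$ is locally Lipschitz. We will prove that
\begin{equation}\label{eq:two}
 I(u)\ge\beta|\O|+\int_\O|u|^p\quad\text{for all }u\in H^{s,p}_0(\O,\Rm),\qquad\text{and}\qquad\inf I\le\beta|\O| .
\end{equation}
Then a minimizer would have to be $u=0$, whereas $I(0)=L|\O|>\beta|\O|$.

\emph{Lower bound.} Let $Q'\supset\bar\O$ be an open cube, and let $v\in W^{1,p}_0(Q',\Rm)$ be $C^1$ in $Q'\setminus\bar\O$. We claim that
\begin{equation}\label{eq:lower}
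 \int_\O W_0(Dv)+\int_{Q'\setminus\O}W_1(Dv)\ge\beta|\O| .
\end{equation}
Let $0<\e<\frac12$. In the open set $O=\{x\in Q'\setminus\bar\O:|Dv(x)|<\frac12\}$, choose finitely many disjoint closed cubes $Q_i$, of center $c_i$ and side $l_i$, such that $|O\setminus\bigcup Q_i|<\e$ and $|Dv|$ oscillates less than $\e$ in each. Put $t_i=\e+\max_{Q_i}|Dv|<1$, and let $Q_i'$ be the concentric cube of side $(1-t_i)l_i$. Take a Lipschitz $\zeta_i$ with values in $[0,1]$, equal to $1$ in $Q_i'$ and to $0$ outside $Q_i$, with $|D\zeta_i|\le2/(t_il_i)$.

The map $v-\sum_i\zeta_i\,(v-v(c_i))$ is constant in each $Q_i'$, and its gradient is at most $1+\sqrt n$ in $Q_i$. In each $Q_i'$ we add a function of $W^{1,p}_0$ with $W_0$-energy at most $(\beta+\e)|Q_i'|$, and call the result $\tilde v$. Since $|Q_i\setminus Q_i'|\le nt_i|Q_i|$ and $t_i\le|Dv|+2\e$ in $Q_i$,
\[
 \int_{Q_i}W_0(D\tilde v)\le(\beta+\e+\Lambda t_i)|Q_i|\le\int_{Q_i}\bigl(\beta+W_1(Dv)\bigr)+(1+2\Lambda)\,\e\,|Q_i| .
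\]
Elsewhere $\tilde v=v$. We have $W_0(Dv)\le\Lambda$ in $O\setminus\bigcup Q_i$, and $W_0(Dv)\le W_1(Dv)$ in $Q'\setminus(\bar\O\cup O)$. As $|\p\O|=0$,
\[
 \beta|Q'|\le\int_{Q'}W_0(D\tilde v)\le\int_\O W_0(Dv)+\int_{Q'\setminus\O}\bigl(\beta+W_1(Dv)\bigr)+\bigl(\Lambda+(1+2\Lambda)|Q'|\bigr)\e .
\]
Letting $\e\to0$ proves \eqref{eq:lower}.

Now let $u\in H^{s,p}_0(\O,\Rm)$, and let $\zeta\in C_c^\infty(B(0,2))$ equal $1$ in $B(0,1)$. We apply \eqref{eq:lower} to $v=\zeta(\cdot/R)\,\mc Iu$ for $R$ large. Here $Dv=D^su$ in $B(0,R)$, while $|Dv|=O(R^{-n-s})$ in $B(0,2R)\setminus B(0,R)$ by \eqref{eq:decay}. The annulus thus contributes $O(R^{-s})$, and $R\to\infty$ gives the first part of \eqref{eq:two}.

\emph{Upper bound.} Let $\e>0$, and let $K\subset\O$ be a finite union of disjoint closed cubes with $|\O\setminus K|<\e$. Take $\phi\in W^{1,p}_0(Q,\Rm)$ with $\int_QW_0(D\phi)\le\beta+\e$. Divide each cube of $K$ into $i^n$ equal cubes $z+lQ$, and define $\phi_i(x)=l\phi((x-z)/l)$ on each of them and $\phi_i=0$ in $K^c$. Lemma \ref{le:exact} applies to the components of $\phi_i$, and provides $u_i\in H^{s,p}_0(\O,\Rm)$ with
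\[
 I(u_i)=\int_KW_0(D\phi_i)+\int_{\O\setminus K}W_0(e_i)+\int_{\O^c}W_1(e_i)+\int_\O|u_i|^p .
\]
Since $e_i\to0$ in $L^1\cap L^\infty$ and $u_i\to0$ in $L^p$, we get $\limsup I(u_i)\le(\beta+\e)|\O|+L\e$. This proves the second part of \eqref{eq:two}.
\end{proof}

Let us say that a gauge $G$ \emph{guarantees existence} if $I$ attains its infimum in $H^{s,p}_g(\O,\Rm)$ for all $\O$, all $g$ and all $W$ satisfying a)--c) of Theorem \ref{th:existence}.

\begin{cor}\label{co:final}
Let $m,n\ge2$, $0<s\le1$ and $1<p<\infty$.
\begin{enumerate}[a)]
\item A gauge satisfying \eqref{eq:L} guarantees existence if and only if it satisfies \eqref{eq:D}.
\item The gauge $\sum_{j\in S}[F]_j^{p_j}$ of Section \ref{su:examples} guarantees existence if and only if \eqref{eq:powers} holds.
\item Let $m=n$ and $q\ge1$, and let $h:[0,\infty)\to[0,\infty)$ be convex with $h(0)=0$, possibly $h\equiv0$. The gauge $|F|^p+|\cof F|^q+h(|\det F|)$ guarantees existence if and only if \eqref{eq:range} holds.
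\end{enumerate}
\end{cor}
\begin{proof}
Parts a) and b) follow from Theorems \ref{th:existence} and \ref{th:nonexistence} and Section \ref{su:examples}. In c), $G(tJ_k)$ is a multiple of $t^p$ for $k\le n-2$, and a positive combination of $t^p$ and $t^{(n-1)q}$ for $k=n-1$. So \eqref{eq:D} is equivalent to \eqref{eq:range}, and it implies \eqref{eq:L} by Section \ref{su:examples}.
\end{proof}

\begin{remark}\label{re:BCM}
Let $m=n$, $0<s<1$, $p\ge n-1$ and $\frac n{1+s}<p<n$. Then $p^*>n$, so there are exponents $q$ with
\[
 \frac{p^*}{p^*-1}<q<\frac n{n-1}.
\]
For them, Theorem \ref{th:nonexistence} with $G(F)=|F|^p+|\cof F|^q+|\det F|^2$ gives a density that meets every hypothesis of \cite[Th.\ 6.1]{BCM} and has no minimizer. The discrepancy arises because the proof of \cite[Th.\ 5.2]{BCM} uses the integration by parts of \cite[Lemma 5.1]{BCM}, which was established under the stronger assumption $q\ge\frac p{p-1}$.

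All the remaining exponents of \cite[Th.\ 6.1]{BCM} satisfy \eqref{eq:range}. For these, Theorem \ref{th:existence} gives the conclusion without the term $h$, and with polyconvexity and the cofactor bound required only in $\O$. When $n-1\le p\le\frac n{1+s}$, it also adds the exponents $\frac n{n-1}\le q\le\frac{p^*}{p^*-1}$.
\end{remark}

\end{document}
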